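\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Imax}{I_{\max}}

\title[Generation by the coradical]{Short proofs of the criteria for generation by the coradical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a Hopf algebra of finite dimension with coradical $H_0$ and Jacobson radical $J(H)$. When $H_0$ maps onto $H/J(H)$, Xiong and Hu proved that $H_0$ generates $H$ exactly when $H=H_0^3+J(H)^2$. We derive this from a one-line identity.

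For a finite-dimensional pointed Hopf algebra $A$ with abelian group, over an algebraically closed field of characteristic zero, they also proved that a Hopf ideal meeting the coradical trivially is generated by skew-primitive elements. This determines the Hopf coradical of $A^*$. We prove it by a single induction on the coradical filtration of $A$.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Hopf algebra of finite dimension, and let $B(H)$ be its Hopf coradical, the Hopf subalgebra spanned by products of elements of the coradical $H_0$. The Hopf algebras with $H=B(H)$ are the starting point of the generalized lifting method of Andruskiewitsch and Cuadra \cite{AC}. Andruskiewitsch and Angiono asked how to recognize them among the duals of pointed Hopf algebras \cite[Question~1]{AA}. The recent paper of Xiong and Hu \cite{XH} contains two principal criteria for the equality $H=B(H)$, one in terms of $H$ and one in terms of its dual. In this paper, we give simpler proofs of both, under the original hypotheses and without using any result of \cite{XH}.

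The first criterion \cite[Theorem 3.6]{XH} applies over any field, provided that $H=H_0+J(H)$. It says that $H=B(H)$ is equivalent to $H=H_0^3+J(H)^2$. The original proof chooses a linear section of a square-zero extension, forms its Hochschild cocycle and an auxiliary bimodule, describes the generated subalgebra through a quotient, and then applies the cocycle identity. We replace these steps by the identity
\[
abcd=abv+ucd-uv+(ab-u)(cd-v);
\]
see Theorem~\ref{thm:cubic}. Shortening words by means of a nilpotent ideal is an idea from the theory of lengths of algebras, and we do not claim it as new. In particular, Markova \cite{Markova} gave a sharp bound for the length of an algebra in terms of the nilpotency index of the radical and the length of the semisimple quotient.

The second criterion concerns a finite-dimensional pointed Hopf algebra $A$ with abelian group $\Gamma$, over an algebraically closed field $k$ of characteristic zero. By \cite[Theorem 5.5]{XH}, a Hopf ideal $K$ with $K\cap k\Gamma=0$ equals the ideal $I$ generated by its skew-primitive elements. This describes the largest Hopf ideal $\Imax(A)$ inside $J(A)$, an ideal considered earlier by Chen and Hiss \cite{CH}, and hence it describes $B(A^*)$. The original proof uses three lemmas, resting on Yetter--Drinfeld modules, the functoriality of Nichols algebras and the Heyneman--Radford theorem, to identify $\gr(A/K)$ and $\gr(A/I)$ with the same bosonization. It then compares dimensions.

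We show instead that $K\cap A_n\subseteq I$ by induction on $n$, working with elements of $A$; see Theorem~\ref{thm:ideals} and Corollary~\ref{cor:imax}. The inductive step comes down to the fact that if $n$ letters occupy all of $n$ tensor factors, then each factor receives exactly one letter. The choice of complements in our proof already occurs in \cite{XH}. The use of iterated coproducts is modelled on the classical ideas behind the Heyneman--Radford theorem \cite[Theorem 5.3.1]{Montgomery} and the quantum symmetrizer \cite[Section 2]{ASPointed}. Like the original proof, ours starts from Angiono's theorem on generation in degree one \cite{Angiono}. Remark~\ref{rem:angiono} explains why this input cannot be avoided.

Section~\ref{sec:prelim} collects the facts that we quote. Section~\ref{sec:cubic} proves the first criterion. Section~\ref{sec:ideals} proves the second, and ends with a shortened proof of its translation into deformation parameters \cite[Theorem 5.7]{XH}. We do not discuss the other results of \cite{XH}, such as those on families over a scheme and on particular liftings.

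\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
All Hopf algebras below are finite-dimensional over a field $k$. If $U$ is a subspace of an algebra, $U^n$ is the span of the products $u_1\cdots u_n$ with $u_i\in U$, and $(U)$ is the ideal that $U$ generates. A Hopf algebra $A$ has Jacobson radical $J(A)$, coradical filtration $(A_n)_{n\ge0}$ and group of group-like elements $G(A)$. Its skew-primitive elements are the elements of the spaces
\[
\Pp_{a,b}(A)=\{x\in A:\Delta(x)=x\otimes b+a\otimes x\},\qquad a,b\in G(A).
\]
We call $A$ split basic if $A/J(A)$ is a product of copies of $k$, and we say that $A$ has the Chevalley property if $A_0$ is a Hopf subalgebra.

\subsection{The coradical filtration}
Let $q:A\to A/A_0$ be the quotient map and $\Delta_n:A\to A^{\otimes n}$ the iterated coproduct, with $\Delta_1=\id$. Put $D_n=q^{\otimes n}\Delta_n$. The standard equalities $J(A^*)=A_0^\perp$ and $A_{n-1}=(J(A^*)^n)^\perp$ give
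\begin{equation}\label{eq:kernel}
\ker D_n=A_{n-1}\qquad(n\ge1).
\end{equation}

\subsection{Pointed Hopf algebras with abelian group}\label{subsec:pointed}
Let $k$ be algebraically closed of characteristic zero, and let $A$ be pointed with abelian group $\Gamma=G(A)$. For $g\in\Gamma$ and a \emph{nontrivial} character $\chi$ of $\Gamma$, put
\[
E_{g,\chi}=E_{g,\chi}(A)=\{x\in\Pp_{g,1}(A):hxh^{-1}=\chi(h)x\text{ for all }h\in\Gamma\}.
\]
Then $\Pp_{g,1}(A)=k(1-g)\oplus\bigoplus_\chi E_{g,\chi}$ by \cite[Lemma 5.1]{ASPointed}. Since $\Pp_{gh,h}(A)=\Pp_{g,1}(A)h$, the Taft--Wilson theorem \cite[Theorem 5.4.1]{Montgomery} takes the form
\begin{equation}\label{eq:TW}
A_1=k\Gamma\oplus\bigoplus_{g,h\in\Gamma,\ \chi\ne\eps}E_{g,\chi}\,h.
\end{equation}

Angiono's theorem \cite[Theorem 4.15]{Angiono} states that every such Hopf algebra is generated by its group-like and skew-primitive elements. Apply it to $\gr A=\bigoplus_n A_n/A_{n-1}$, whose skew-primitive elements have degree at most one \cite[Lemma 2.3]{ASLifting}. It shows that $\gr A$ is generated in degrees zero and one, that is,
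\begin{equation}\label{eq:degree-one}
A_n=A_1^{\,n}\qquad(n\ge1).
\end{equation}
This restates the standing fact of \cite[Section 5]{XH} that $A$ is a lifting of a Nichols algebra.

\section{Products of elements of the coradical}\label{sec:cubic}

In this section the field $k$ is arbitrary.

\begin{theorem}[{\cite[Theorem 3.6]{XH}}]\label{thm:cubic}
Let $H$ be a finite-dimensional Hopf algebra whose coradical maps onto $H/J(H)$. The conditions below are equivalent:
\begin{itemize}
\item[(i)] $H=B(H)$;
\item[(ii)] $H=H_0^3+J(H)^2$;
\item[(iii)] $H=H_0^4+J(H)^2$.
\end{itemize}
The surjectivity is automatic when $H$ is split basic with $\operatorname{char}k\nmid|G(H^*)|$, and also when $\operatorname{char}k=0$ and $H^*$ has the Chevalley property.
\end{theorem}

\begin{proof}
Write $J=J(H)$ and $B=B(H)$.

(i)$\Rightarrow$(ii). Given $a,b,c,d\in H_0$, choose $u,v\in H_0$ with $ab-u\in J$ and $cd-v\in J$. Then
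\[
abcd=abv+ucd-uv+(ab-u)(cd-v)\in H_0^3+J^2.
\]
So $H_0^3+J^2$ is stable under multiplication by $H_0$. It contains $1$, hence it contains $B$.

(ii)$\Rightarrow$(iii). This holds because $1\in H_0$.

(iii)$\Rightarrow$(i). This is the usual Nakayama argument. We have $H=B+J^2$. If $H=B+J^n$ with $n\ge2$, then $J=(B\cap J)+J^n$. Squaring gives $J^2\subseteq B+J^{n+1}$, so $H=B+J^{n+1}$. As $J$ is nilpotent, $H=B$.

In the two special cases $(H^*)_0$ is a semisimple subalgebra of $H^*$. In the first, it equals $kG(H^*)$ and Maschke's theorem applies. In the second, it is a finite-dimensional cosemisimple Hopf algebra in characteristic zero, hence semisimple \cite{LR}. Its nilpotent ideal $J(H^*)\cap(H^*)_0=(H_0+J)^\perp$ therefore vanishes, and $H=H_0+J$.
\end{proof}

\begin{remark}
Suppose that $H=H_0+J$ and $J^\ell=0$. For $a_i,b_i\in H_0$, choose $u_i\in H_0$ with $a_ib_i-u_i\in J$. Expanding $(a_1b_1-u_1)\cdots(a_\ell b_\ell-u_\ell)=0$ gives $H_0^{2\ell}\subseteq H_0^{2\ell-1}$, and so
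\[
B(H)=H_0^{2\ell-1}.
\]
This is a bound of the kind studied in \cite{Markova}. For $\ell\ge3$ it improves the exponent $3(\ell-1)$ obtained in \cite[Corollary 3.7]{XH} when $H=B(H)$.
\end{remark}

\section{Hopf ideals of pointed Hopf algebras}\label{sec:ideals}

From now on $k$, $A$ and $\Gamma$ are as in Subsection~\ref{subsec:pointed}.

\subsection{Generation by skew-primitive elements}

\begin{lemma}\label{lem:letters}
Let $M\subseteq A$ be a subspace spanned by skew-primitive elements and stable under left and right multiplication by $\Gamma$. Then $D_n(M^n)\subseteq q(M)^{\otimes n}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
For $m_i\in M\cap\Pp_{a_i,b_i}(A)$, we have
\[
\Delta_n(m_1\cdots m_n)=\prod_{i=1}^n\Bigl(\sum_{j=1}^n a_i^{\otimes(j-1)}\otimes m_i\otimes b_i^{\otimes(n-j)}\Bigr).
\]
Each term of the expanded product distributes the $n$ letters $m_i$ among the $n$ tensor factors. If some factor receives no letter, it lies in $\Gamma$ and $q^{\otimes n}$ kills the term. Otherwise each factor receives exactly one letter, and so lies in $\Gamma M\Gamma=M$.
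\end{proof}

\begin{theorem}[{\cite[Theorem 5.5]{XH}}]\label{thm:ideals}
A Hopf ideal $K$ of $A$ satisfying $K\cap k\Gamma=0$ is generated by the subspaces $K\cap E_{g,\chi}$.
\end{theorem}

\begin{proof}
Let $I\subseteq K$ be the ideal generated by these subspaces. Choose linear complements
\[
E_{g,\chi}=(K\cap E_{g,\chi})\oplus U_{g,\chi},
\qquad\text{and put}\qquad
M=\bigoplus_{g,h,\chi}U_{g,\chi}\,h.
\]
Since $\Gamma$ acts on each $U_{g,\chi}$ by a character, $M$ satisfies the hypotheses of Lemma~\ref{lem:letters}. By \eqref{eq:TW}, $A_1\subseteq k\Gamma+M+I$. Taking $n$-th powers and using \eqref{eq:degree-one}, we get
\begin{equation}\label{eq:span}
A_n\subseteq A_{n-1}+M^n+I\qquad(n\ge1).
\end{equation}

The Hopf algebra $A/K$ is pointed, and its coradical is the image of $k\Gamma$ \cite[Corollary 5.3.5]{Montgomery}, so its group is $\Gamma$. The quotient map embeds $U_{g,\chi}$ in $E_{g,\chi}(A/K)$. As the sum \eqref{eq:TW} for $A/K$ is direct, $M\cap(K+A_0)=0$. Hence the projection
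\[
p:A/A_0\longrightarrow A/(K+A_0)
\]
is injective on $q(M)$, and $p^{\otimes n}$ is injective on $q(M)^{\otimes n}$. On the other hand, $p^{\otimes n}D_n(K)=0$, because $K$ is a coideal and $pq(K)=0$.

We now prove $K\cap A_n\subseteq I$ by induction on $n$. For $n=0$ the intersection is zero. Let $n\ge1$ and $x\in K\cap A_n$. By \eqref{eq:span}, $x$ is congruent modulo $I$ to some $y\in A_{n-1}+M^n$, and $y\in K$ since $I\subseteq K$. By \eqref{eq:kernel} and Lemma~\ref{lem:letters}, $D_n(y)\in q(M)^{\otimes n}$. But $p^{\otimes n}D_n(y)=0$, so $D_n(y)=0$. Thus $y\in K\cap A_{n-1}\subseteq I$ by \eqref{eq:kernel} and the induction hypothesis, and $x\in I$.
\end{proof}

\begin{corollary}[{\cite[Corollary 5.6]{XH}}]\label{cor:imax}
Put $R=\bigoplus_{g,\chi}(J(A)\cap E_{g,\chi})$. Then
\[
\Imax(A)=(R)\qquad\text{and}\qquad B(A^*)=(A/(R))^*.
\]
In particular, $A^*=B(A^*)$ if and only if $R=0$, if and only if every skew-primitive element of $J(A)$ is zero.
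\end{corollary}

\begin{proof}
A skew-primitive element of $J(A)$ generates a Hopf ideal inside $J(A)$, so it lies in $\Imax(A)$. Thus $\Imax(A)\cap E_{g,\chi}=J(A)\cap E_{g,\chi}$. Moreover, $J(A)\cap k\Gamma=0$, since $k\Gamma$ is semisimple. Theorem~\ref{thm:ideals} now gives $\Imax(A)=(R)$.

Taking annihilators is an order-reversing bijection from the Hopf ideals inside $J(A)$ to the Hopf subalgebras of $A^*$ containing $J(A)^\perp=(A^*)_0$. The smallest of these is $B(A^*)$. Hence $B(A^*)=(R)^\perp=(A/(R))^*$. The last assertion follows, because $R$ is spanned by skew-primitive elements of $J(A)$ and $(R)$ contains all of them.
\end{proof}

\begin{remark}\label{rem:angiono}
Any proof of Theorem~\ref{thm:ideals} must use or reprove \eqref{eq:degree-one}. Indeed, apply the theorem to $C=\gr A$ and $K=\bigoplus_{n>0}C(n)$. It gives $C(n)=\sum_{i+j=n-1}C(i)C(1)C(j)$, and hence $C(n)=C(1)^n$ for all $n\ge1$ by induction.
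\end{remark}

\subsection{Deformation parameters}
Put $V=\bigoplus_{g,\chi}E_{g,\chi}$, and let $\pi:T(V)\#k\Gamma\to A$ be the natural surjection. As in \cite[Section 5.2]{XH}, suppose that
\[
\ker\pi=(r-\kappa(r):r\in W),
\]
where $W\subseteq T(V)$ is a finite-dimensional subspace stable under $\prod_{g,\chi}\GL(E_{g,\chi})$ and $\kappa:W\to k\Gamma$ is linear. Fix $E=E_{g,\chi}$, and extend each $\varphi\in E^*$ by zero on the other summands of $V$. For $v\in E$, the map $w\mapsto\varphi(w)v$ commutes with the action of $\Gamma$ on $V$. It therefore extends to a derivation $\delta_{v,\varphi}$ of $T(V)\#k\Gamma$ that vanishes on $k\Gamma$. Differentiating the action of $\GL(E)$ shows that $\delta_{v,\varphi}(W)\subseteq W$.

The next proof keeps the grading idea of \cite{XH}. The only change is that the grading comes directly from a derivation of $A$, with no decomposition of $W$.

\begin{proposition}[{\cite[Theorem 5.7]{XH}}]
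An element $v\in E$ lies in $J(A)$ if and only if $\kappa(\delta_{v,\varphi}r)=0$ for all $\varphi\in E^*$ and $r\in W$.
\end{proposition}

\begin{proof}
The element $\kappa(\delta_{v,\varphi}r)=\pi(\delta_{v,\varphi}r)$ lies in $k\Gamma\cap AvA$, which is zero if $v\in J(A)$.

Conversely, let $v\ne0$ satisfy the condition. Choose $\varphi$ with $\varphi(v)=1$ and put $\delta=\delta_{v,\varphi}$. For $r\in W$,
\[
\delta(r-\kappa(r))=\delta r=\delta r-\kappa(\delta r)\in\ker\pi,
\]
so $\delta$ induces a derivation of $A$. It fixes $v$ and kills the remaining generators $\Gamma$ and $\ker\varphi\subseteq V$. Since $\operatorname{char}k=0$, its eigenspaces form an algebra grading of $A$ by nonnegative integers. As $\dim A<\infty$, the part of positive degree is a nilpotent ideal, and it contains $v$.
\end{proof}

\end{document}
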